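\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\de}{:=}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\title{The Contact Process on Random Planar Maps\\ Has a Subcritical Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the contact process on large random maps, whose vertex degrees are unbounded and dependent. We prove that it has a nontrivial phase transition: its critical infection rate is at least $1/18$ on the uniform infinite planar quadrangulation and at least $1/(16\sqrt3)$ on the uniform infinite planar triangulation. The critical rate is also positive on bipartite Boltzmann maps with large faces and on the planar stochastic hyperbolic triangulations. On a uniform planar triangulation or quadrangulation with $N$ edges, for a small infection rate~$\lambda$, the extinction time lies between $N^{c\lambda}$ and $N^{C\lambda}$. The upper bound remains valid for triangulations of genus proportional to their size. The proofs combine the enumeration of maps with a boundary with an inequality that holds on every graph: the mean lifetime of an infection is at most the generating function, evaluated at~$\lambda$, of the subtrees that contain its starting point.
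\end{abstract}

\section{Introduction}

\subsection{Motivations}

This paper is about the extinction of an epidemic on a random map. A map is a finite connected graph, with loops and multiple edges allowed, drawn on a closed oriented surface in such a way that its faces are discs. It is planar when the surface is the sphere. It is a triangulation, or a quadrangulation, when all its faces have degree~$3$, or degree~$4$. Our maps are rooted at a half-edge and are considered up to orientation-preserving homeomorphism. As their size grows, uniform planar triangulations and quadrangulations converge locally to the uniform infinite planar triangulation (UIPT)~\cite{AS,Ste} and to the uniform infinite planar quadrangulation (UIPQ)~\cite{Kri05}.

In the contact process of Harris~\cite{Har}, an infected vertex recovers at rate~$1$ and transmits the infection along each of its edges at rate~$\lambda$. When the degrees are bounded, a comparison with a branching process shows that the infection dies out if $\lambda$ is small. Without this assumption, the conclusion may fail. A vertex with $d$ neighbors keeps the infection alive for a time exponential in~$d$, and this can be long enough to pass it on to a vertex of still larger degree. The phenomenon was discovered by Pemantle~\cite{Pem} on Galton--Watson trees. It also occurs on random graphs with power-law degrees~\cite{CD}.

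Proving that it does not occur has been more difficult. M\'enard and Singh~\cite{MS} did so for random geometric graphs and Delaunay triangulations, through a multiscale analysis of a percolation model called cumulative merging. Bhamidi, Nam, Nguyen, and Sly~\cite{BNNS} treated Galton--Watson trees and configuration models whose degrees have an exponential moment, a condition that is also necessary~\cite{HD,BNNS}. The first work uses the independence of distant regions of Euclidean space, and the second one uses a recursion on trees. Random maps come with neither of these structures. To our knowledge, the existence of a subcritical phase has remained open for them, even for the UIPT and the UIPQ.

We show here that this phase exists, with explicit bounds on the critical rate. The argument requires no information on volume growth or on the decay of correlations. It therefore also applies to maps with large faces, to hyperbolic maps, and to maps of high genus.

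Our main combinatorial tool is the operation of cutting a map open along a tree, which produces a map with a boundary. It was used by Caraceni and Curien~\cite{CC} to count self-avoiding walks on the UIPQ, and by Fredes and Sep\'ulveda~\cite{FS} to enumerate tree-decorated maps. We will need a variant in which the boundary may touch itself.

\subsection{Main results}

\subsubsection{Uniform infinite maps}

Let $G$ be a connected, locally finite graph with vertex set~$V$. Every edge transmits the infection at rate~$\lambda>0$ in each direction, so that multiple edges count with their multiplicity. We write $\xi^A_t$ for the set of vertices infected at time~$t$ when $A\subseteq V$ is infected at time~$0$, and we let $\tau^A\de\inf\{t:\xi^A_t=\varnothing\}$ be the \textbf{extinction time}. We write $\xi^x$ and $\tau^x$ when $A=\{x\}$. The \textbf{critical rate}
$$\lambda_c(G)\de\sup\big(\{0\}\cup\{\lambda>0:\ \tau^x<\infty\text{ a.s.}\}\big)$$
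does not depend on~$x$. When $G$ is random, $\Pb$ and $\E$ refer to both the graph and the process. The origin of the root of a map is denoted by~$\rho$.

\begin{thm}\label{thmuip}
Let $\m_\infty$ be either the UIPQ, in which case we set $\mu\de18$, or the UIPT, in which case we set $\mu\de16\sqrt3$. Almost surely,
$$\frac1\mu\le\lambda_c(\m_\infty)\le2.$$
Moreover, for $\lambda<1/\mu$ and every integer $r\ge1$,
$$\E[\tau^\rho]\le\frac{\mu^2}{1-\lambda\mu}\qquad\text{and}\qquad
\Pb\big(\xi^\rho\text{ reaches distance $r$ from }\rho\big)\le\mu^2\,r\,(\lambda\mu)^r.$$
\end{thm}

The upper bound on $\lambda_c$ is classical and holds on every infinite connected graph. Deleting edges can only help extinction, so the other bounds also hold if multiple edges are replaced with single ones.

\subsubsection{Large faces and hyperbolic maps}

We call \textbf{class} a nonempty set $\M$ consisting of all the rooted maps with a given genus and a given multiset of face degrees. For $p\ge1$, we let $\M^{(p)}$ be the set of maps with the same genus and the same face degrees, together with one additional face of degree~$2p$ that lies to the left of the root. This face is the \textbf{external face}. Its contour, the \textbf{boundary}, need not be simple.

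\begin{defi}
Let $R\ge1$. A class $\M$ is \textbf{$R$-tame} if $|\M^{(p)}|\le p\,R^p\,|\M|$ for all $p\ge1$.
\end{defi}

We check in Proposition~\ref{proptame} that every planar class whose face degrees are even and at least~$4$ is $8$-tame. We also check that, for $\theta<1/2$, the triangulations with $2n$ faces and a given genus $g\le\theta n$ form an $R$-tame class, where $R$ depends only on~$\theta$.

\begin{thm}\label{thmtame}
Let $\m_\infty$ be a locally finite local limit of random maps whose laws are mixtures of uniform distributions on $R$-tame classes. Then $\lambda_c(\m_\infty)\ge1/(4R)$ almost surely.
\end{thm}

In particular, $\lambda_c\ge1/32$ for every infinite critical bipartite Boltzmann map~\cite{BS,Ste} without faces of degree~$2$, however heavy the tail of its face degrees. Likewise, $\lambda_c>0$ for the planar stochastic hyperbolic triangulations. These were introduced by Curien~\cite{Cur}, and, in the version that allows loops, they are the local limits of uniform triangulations of high genus~\cite{BL}.

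\subsubsection{Finite maps}

On a finite graph the infection always dies out, and the phase transition is read on the extinction time $\tau^V$ of the fully infected configuration. For $\lambda>\lambda_c(\Z)$ and $\eps>0$, its mean is at least $\exp(c|V|/(\log|V|)^{1+\eps})$ on every connected graph~\cite{SV}. For small~$\lambda$, we obtain a polynomial, and we identify the order of its exponent.

\begin{thm}\label{thmfinite}
Let $\m$ be uniformly distributed over a class of maps with $N$ edges.
\begin{enumerate}[(i)]
\item For every $R\ge1$, there exist $\lambda_0,C>0$ such that, for every fixed $\lambda\in(0,\lambda_0]$,
$$\Pb\big(\tau^V\le N^{C\lambda}\big)\xrightarrow[N\to\infty]{}1,$$
uniformly over the $R$-tame classes.
\item There exists $c>0$ such that, for planar triangulations and planar quadrangulations and for every fixed $\lambda\in(0,1]$,
$$\Pb\big(\tau^V\ge N^{c\lambda}\big)\xrightarrow[N\to\infty]{}1.$$
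\end{enumerate}
\end{thm}

\subsubsection{General graphs}

All our upper bounds on the infection come from one deterministic statement. A \textbf{subtree} of~$G$ is a finite connected subgraph without cycles, not necessarily induced and possibly reduced to a vertex. We write $|T|$ for the number of edges of a subtree~$T$, and $t_k(x)$ for the number of subtrees with $k$ edges that contain the vertex~$x$.

\begin{thm}\label{thmtree}
For every connected, locally finite graph~$G$, every vertex~$x$, and every $\lambda>0$,
$$\E[\tau^x]\le\sum_{k\ge0}t_k(x)\,\lambda^k\qquad\text{and}\qquad
\E\int_0^\infty|\xi^x_t|\,dt\le\sum_{k\ge0}(k+1)\,t_k(x)\,\lambda^k.$$
For $r\ge1$, the probability that $\xi^x$ reaches distance~$r$ from~$x$ is at most $r\,t_r(x)\,\lambda^r$. In particular,
$$\lambda_c(G)\ge\Big(\limsup_{k\to\infty}t_k(x)^{1/k}\Big)^{-1}.$$
\end{thm}

\subsection{Organization of this paper and general strategy}

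Section~\ref{seccut} describes the cutting operation and collects the enumerative results that we use. In Section~\ref{sectree}, we couple the contact process with a reversible chain on subtrees and prove Theorem~\ref{thmtree}. Theorems~\ref{thmuip} and~\ref{thmtame} follow in Section~\ref{secinf}, and Theorem~\ref{thmfinite} is proved in Section~\ref{secfin}. Section~\ref{secdev} gives applications to other random graphs and lists some questions.

\bigskip

The usual way to prove extinction is to count infection paths. This fails here, because a path can return many times to a vertex of large degree, and the resulting series diverges. We keep track instead of a tree that contains all the infected vertices. It grows along every edge that leaves it, and it may only shrink at its leaves. The invariant measure of this chain gives weight $\lambda^{|T|}$ to the tree~$T$. A star with $d$ leaves then contributes the finite factor $(1+\lambda)^d$.

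On a regular tree, a chain of this kind is the reversible model studied by Puha~\cite{Puh}. When $G$ is a tree, the first bound of Theorem~\ref{thmtree} amounts to the product recursion of~\cite{BNNS}. Our observation is that cycles cause no harm, provided that the chain remembers its edges and not only its vertices.

Since the bounds are linear in the numbers $t_k(x)$, they can be averaged over the graph. The dependence between the degrees then plays no role. All that is needed is the number of maps decorated with a subtree, and this is controlled by the number of maps with a boundary.

\section{Cutting a map along a tree}\label{seccut}

\subsection{Thorny trees}

We will have to count subtrees together with some of the edges that touch them.

\begin{defi}
A \textbf{thorny tree} of type $(k,j)$ in a map is a pair $(T,H)$, where $T$ is a subtree with $k$ edges and $H$ is a set of $j$ half-edges, the \textbf{thorns}. The thorns have their origins in~$T$ and belong to $j$ distinct edges outside~$T$. The pair is \textbf{anchored} if the root of the map is a thorn or a half-edge of~$T$.
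\end{defi}

A thorn may end anywhere, including on~$T$ or at the end of another thorn. Giving each thorn a new endpoint of its own, we obtain an abstract tree $\widehat T$ with $k+j$ edges. The map orders the half-edges cyclically around each vertex of~$T$, so that $\widehat T$ is a plane tree. It is rooted when $(T,H)$ is anchored. The number of rooted plane trees with $p$ edges is $\Cat_p=\frac1{p+1}\binom{2p}{p}$, and we will use the bound
\begin{equation}\label{eqcat}
p\,\Cat_p\le4^p.
\end{equation}

\subsection{The injection}

In the planar case with $j=0$, the following construction is that of~\cite{FS}.

\begin{lem}\label{lemcut}
Let $\M$ be a class, and let $k,j\ge0$ satisfy $p\de k+j\ge1$. The number of pairs made of a map in~$\M$ and an anchored thorny tree of type $(k,j)$ in this map is at most
$$\binom pj\,\Cat_p\,|\M^{(p)}|.$$
When $j=0$, the set $\M^{(p)}$ may be replaced with its subset of maps with a simple boundary.
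\end{lem}

\begin{proof}
View a map~$\m\in\M$ as a collection of polygons, its faces. Each half-edge is a side of the polygon on its left, and it is glued to its reverse. Let $(T,H)$ be an anchored thorny tree, and let $h_1,\dots,h_{2p}$ be the half-edges of~$\widehat T$ in contour order, starting from the root. These are $2p$ distinct half-edges of~$\m$. Undo the $p$ gluings that involve them. Then take a new polygon with $2p$ sides and glue its successive sides to $h_1,\dots,h_{2p}$, respecting the orientation. Root the result~$\m'$ at the new side glued to~$h_1$.

Two faces that were adjacent along a cut edge are both adjacent to the new face, so $\m'$ is connected. It has one more face and $p$ more edges than~$\m$. Let us count its vertices. A vertex of~$T$ with degree~$d$ in~$\widehat T$ is split into $d$ vertices, one for each of its corners in~$\widehat T$. At the end of a thorn, a corner of the new face is inserted and no vertex is split. The degrees in~$\widehat T$ of the $k+1$ vertices of~$T$ add up to $2p-j$, so the number of vertices increases by
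$$(2p-j)-(k+1)=p-1.$$
By Euler's formula, $\m'$ has the genus of~$\m$, hence $\m'\in\M^{(p)}$. When $j=0$, no vertex of~$\m'$ has two corners in the external face, so the boundary is simple.

The rooted plane tree~$\widehat T$ tells which sides were glued together. We can thus recover $(\m,T,H)$ from~$\m'$, from~$\widehat T$, and from the set of the $j$ edges of~$\widehat T$ that are thorns. The bound follows.
\end{proof}

Together with~\eqref{eqcat}, this gives the following estimate.

\begin{corol}\label{corcut}
In a uniform map of an $R$-tame class, the mean number of anchored thorny trees of type $(k,j)$ is at most $\binom{k+j}{j}(4R)^{k+j}$.
\end{corol}

\subsection{Counting maps with a boundary}

\subsubsection{Tame classes}

\begin{prop}\label{proptame}
\begin{enumerate}[(i)]
\item A planar class whose face degrees are even and at least~$4$ is $8$-tame.
\item For every $\theta<1/2$, there exists $R$ such that the class of triangulations with $2n$ faces and genus~$g$ is $R$-tame whenever $g\le\theta n$.
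\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $2i_1,\dots,2i_f$ be the face degrees. The maps of~$\M$ have $N=i_1+\dots+i_f$ edges and $v=N-f+2$ vertices. By Tutte's formula~\cite{Tut}, the number of unrooted planar maps with labeled faces of these degrees, each with a marked corner, is
$$S(i_1,\dots,i_f)=\frac{(N-1)!}{v!}\prod_{l=1}^f i_l\binom{2i_l}{i_l}.$$
Let $\Pi$ be the number of ways to label the faces of a map of~$\M$ in accordance with their degrees and to mark one corner in each. Rooted maps have no symmetries, so that
$$|\M|\,\Pi=2N\,S(i_1,\dots,i_f)\qquad\text{and}\qquad|\M^{(p)}|\,\Pi=S(i_1,\dots,i_f,p).$$
As a result,
$$\frac{|\M^{(p)}|}{|\M|}=\frac p2\binom{2p}{p}\prod_{l=1}^{p-1}\frac{N+l}{v+l}.$$
Since $f\le N/2$, we have $N\le2v$. Every factor of the product is thus at most~$2$, and the ratio is at most $p\,8^p$.

(ii) Let $a(n,g)$ be the number of rooted triangulations with $2n$ faces and genus~$g$. The bounded ratio lemma of Budzinski and Louf~\cite{BL} provides a constant $R$, depending only on~$\theta$, such that $a(n+1,g)\le R\,a(n,g)$ whenever $g\le\theta n$. Given a map of~$\M^{(p)}$, add a vertex in the external face and join it to the $2p$ corners of this face. We obtain a rooted triangulation with $2(n+p)$ faces and genus~$g$. The operation is injective, because the added vertex is the apex of the triangle to the left of the root. Hence $|\M^{(p)}|\le a(n+p,g)\le R^p\,|\M|$.
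\end{proof}

\subsubsection{Planar triangulations and quadrangulations}\label{secexact}

From now on, $\M_v$ denotes the class of planar quadrangulations, or of planar triangulations, with $v$ vertices. We set $a_v\de|\M_v|$, and we let $b_{v,k}$ be the number of elements of $\M_v^{(k)}$ with a simple boundary.

The number of rooted quadrangulations with $n$ internal faces and a simple boundary of length~$2k$ is (see~\cite{BG})
$$3^{n-k}\,\frac{(3k)!}{k!\,(2k-1)!}\,\frac{(2n+k-1)!}{(n-k+1)!\,(n+2k)!}.$$
Taking $n=v-2$ gives $b_{v,k}$, and $a_v=b_{v,1}$. The number of rooted triangulations with $n$ inner vertices and a simple boundary of length~$p$ is (see~\cite{Kri07})
$$p\binom{2p}{p}\,\frac{4^{n-1}\,(2p+3n-5)!!}{n!\,(2p+n-1)!!}
\ \underset{n\to\infty}{\sim}\ \frac{3^{p-2}\,p}{4\sqrt{2\pi}}\binom{2p}{p}\,(12\sqrt3)^{n}\,n^{-5/2}.$$
Here $b_{v,k}$ corresponds to $(n,p)=(v-k-1,2k)$, and $a_v$ corresponds to $(n,p)=(v-1,1)$.

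Set $\gamma\de12$ for quadrangulations and $\gamma\de12\sqrt3$ for triangulations. In both cases $\gamma\le\mu$, and there is a constant $\kappa>0$ such that
\begin{equation}\label{eqasymp}
a_v\sim\kappa\,\gamma^v\,v^{-5/2}.
\end{equation}
Moreover,
$$\lim_{v\to\infty}\frac{b_{v,k}}{a_v}=
\begin{cases}
\dfrac k2\Big(\dfrac23\Big)^k\dbinom{3k}{k}&\text{for quadrangulations,}\\[3mm]
\dfrac k3\Big(\dfrac{\sqrt3}4\Big)^k\dbinom{4k}{2k}&\text{for triangulations.}
\end{cases}$$
Using $\binom{3k}{k}\le(27/4)^k$, $\binom{4k}{2k}\le16^k$, and~\eqref{eqcat}, we obtain in both cases
\begin{equation}\label{eqmu}
\lim_{v\to\infty}\ \Cat_k\,\frac{b_{v,k}}{a_v}\le\mu^k.
\end{equation}

We will also use a local operation that takes a map of~$\M_v$ to a map of~$\M_{v+1}$. The \textbf{insertion} at a half-edge~$h$ first adds an edge parallel to~$h$ on its left, which creates a face of degree~$2$. It then places a new vertex in this face and joins it to the corner at the origin of~$h$. In the case of triangulations, the new vertex is also joined to the other corner.

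\section{A reversible chain on subtrees}\label{sectree}

\subsection{Graphical construction}

We use the standard construction of the contact process (see~\cite{Lig}). Every vertex carries a Poisson process of \textbf{recovery marks} of rate~$1$, and every half-edge carries a Poisson process of \textbf{arrows} of rate~$\lambda$. All these processes are independent. We have $y\in\xi^A_t$ if some path leads from $A\times\{0\}$ to $(y,t)$ by moving forward in time, following finitely many arrows, and avoiding the recovery marks.

Two consequences will be used. First, $\xi^A_t=\bigcup_{x\in A}\xi^x_t$. Second, if finite connected subgraphs containing~$x$ increase to~$G$, then the corresponding sets~$\xi^x_t$ and times~$\tau^x$ increase to those of~$G$. Neither fact requires a bound on the degrees.

\subsection{Proof of Theorem~\ref{thmtree}}

The numbers $t_k(x)$ can only decrease when we pass to a subgraph, and the distances can only increase. By monotone convergence, we may therefore suppose that $G$ is finite.

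We define a process $(\Theta_t)_{t\ge0}$ whose states are the subtrees containing~$x$, together with an empty state~$\varnothing$. It starts from the tree $\{x\}$ and is driven by the same marks and arrows as~$\xi^x$.
\begin{itemize}
\item At an arrow on a half-edge whose origin is in the current tree and whose end is not, the corresponding edge and its end are added to the tree.
\item At a recovery mark on a leaf $y\neq x$ of the current tree, $y$ and its edge are removed.
\item At a recovery mark on~$x$, if the current tree is $\{x\}$, the process jumps to~$\varnothing$.
\end{itemize}
All other marks and arrows are ignored. Let $\zeta$ be the hitting time of~$\varnothing$.

\begin{lem}\label{lemdom}
For all $t\le\zeta$, every vertex of $\xi^x_t$ belongs to~$\Theta_t$. In particular, $\tau^x\le\zeta$.
\end{lem}

\begin{proof}
The inclusion holds at time~$0$, and we check that every event preserves it. Suppose that an arrow transmits the infection from~$y$ to~$z$. Then $y$ is infected, so it belongs to the tree. Either $z$ already belongs to the tree, or it is added at this time. On the other hand, a vertex leaves the tree only at one of its own recovery marks, and it is healthy right after this mark.
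\end{proof}

\begin{lem}\label{lemocc}
For every subtree~$T$ containing~$x$, the mean time spent by $\Theta$ in the state~$T$ before~$\zeta$ is equal to~$\lambda^{|T|}$.
\end{lem}

\begin{proof}
Add a transition from $\varnothing$ to $\{x\}$ with rate~$1$. We obtain an irreducible Markov chain on a finite set. Let $m(\varnothing)\de1$ and $m(T)\de\lambda^{|T|}$. If $T'$ is obtained from~$T$ by adding an edge leading to a new leaf, then the rate from $T$ to~$T'$ is~$\lambda$, and the rate from $T'$ to~$T$ is~$1$. Both rates between $\varnothing$ and $\{x\}$ are equal to~$1$, and there are no other transitions. The measure~$m$ is thus reversible.

The mean times spent in the various states between two successive entrances into~$\varnothing$ are proportional to the invariant measure. The mean time spent in~$\varnothing$ is $1=m(\varnothing)$, so the constant of proportionality is~$1$.
\end{proof}

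\begin{proof}[Proof of Theorem~\ref{thmtree}]
By Lemma~\ref{lemdom}, we have $\tau^x\le\zeta$, and $|\xi^x_t|\le|\Theta_t|+1$ for $t<\zeta$. The first two inequalities follow by summing the identity of Lemma~\ref{lemocc} over~$T$.

If the infection reaches distance~$r$, then the tree has at least $r$ edges at that time. Before~$\zeta$, it must then jump from a state with $r$ edges to a state with $r-1$ edges. A tree with $r$ edges has at most $r$ leaves other than~$x$. By Lemma~\ref{lemocc}, the mean number of such jumps is therefore at most $r\,t_r(x)\,\lambda^r$.

Finally, if $\lambda$ is smaller than the radius of convergence of $\sum_k t_k(x)\lambda^k$, then $\tau^x$ has a finite mean. This gives the bound on~$\lambda_c(G)$.
\end{proof}

\subsection{From occupation times to extinction times}

To deal with the fully infected configuration, we need an exponential tail for the extinction time. It follows from a standard submultiplicativity argument.

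\begin{lem}\label{lemtail}
Let $G$ be finite, and suppose that $\E\int_0^\infty|\xi^x_t|\,dt\le\chi$ for every vertex~$x$. Then, for all $t>0$,
$$\Pb(\tau^V>t)\le\frac{|V|}{e^{t/(2\chi)}-1}.$$
\end{lem}

\begin{proof}
Consider the matrices $P_t(x,y)\de\Pb(y\in\xi^x_t)$ and $K\de\int_0^\infty P_t\,dt$. Splitting an infection path at time~$s$ shows that $P_{s+t}\le P_sP_t$ entrywise. We integrate the inequality $P_{s_0+\dots+s_l}\le P_{s_0}\cdots P_{s_l}$ over $s_0,\dots,s_l\ge0$ and obtain
$$\int_0^\infty\frac{s^l}{l!}\,P_s\,ds\le K^{l+1}.$$
The row sums of $K^{l+1}$ are at most $\chi^{l+1}$. Multiplying by $(2\chi)^{-l}$ and summing over $l\ge0$ yields
$$\int_0^\infty e^{s/(2\chi)}\,\E|\xi^x_s|\,ds\le2\chi.$$
For $s\le t$, we have $\Pb(\tau^V>t)\le\sum_x\E|\xi^x_s|$. Consequently,
$$\Pb(\tau^V>t)\int_0^te^{s/(2\chi)}\,ds\le2\chi\,|V|,$$
which is the claim.
\end{proof}

\section{Infinite maps}\label{secinf}

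\subsection{Proof of Theorem~\ref{thmuip}}

Lemma~\ref{lemcut} with $j=0$ counts the subtrees that contain the root edge, whereas we need those that contain the root vertex. One insertion takes care of the difference.

\begin{lem}\label{lemcount}
In the UIPQ and in the UIPT, $\E[t_k(\rho)]\le\mu^{k+2}$ for all $k\ge0$.
\end{lem}

\begin{proof}
Take a map of~$\M_v$ and a subtree with $k$ edges containing~$\rho$. Perform the insertion at the root. Among the edges created, one joins the corner at the origin of the root to the new vertex. Add this edge to the subtree, and take it as the new root, oriented toward the new vertex. We obtain a map of~$\M_{v+1}$ with an anchored thorny tree of type $(k+1,0)$. The new root indicates which vertex and which edges were added, so the operation is injective.

By Lemma~\ref{lemcut}, the mean of $t_k(\rho)$ in a uniform map of~$\M_v$ is thus at most
$$\frac{a_{v+1}}{a_v}\ \Cat_{k+1}\,\frac{b_{v+1,k+1}}{a_{v+1}}.$$
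By~\eqref{eqasymp} and~\eqref{eqmu}, this has a limit that is at most $\gamma\,\mu^{k+1}\le\mu^{k+2}$. The number $t_k(\rho)$ depends only on the ball of radius~$k$ around~$\rho$. We conclude by local convergence and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmuip}]
We apply Theorem~\ref{thmtree} conditionally on~$\m_\infty$ and then take expectations. Lemma~\ref{lemcount} gives the bounds on $\E[\tau^\rho]$ and on the probability of reaching distance~$r$. Using the first one for all rational $\lambda<1/\mu$, we find that $\lambda_c(\m_\infty)\ge1/\mu$ almost surely.

For the upper bound, $\m_\infty$ contains an infinite self-avoiding path. The critical rate of the half-line is $\lambda_c(\Z)$~\cite{DG}, and $\lambda_c(\Z)\le2$~\cite{HL}.
\end{proof}

\subsection{Proof of Theorem~\ref{thmtame}}

Let $T$ be a subtree with $k$ edges containing~$\rho$. If $T$ contains the root edge, then it is an anchored thorny tree of type $(k,0)$. Otherwise, it becomes an anchored thorny tree of type $(k,1)$ when we take the root as a thorn. By Corollary~\ref{corcut}, a uniform map of an $R$-tame class satisfies
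$$\E[t_k(\rho)]\le(4R)^k+(k+1)(4R)^{k+1}.$$
This bound is preserved by mixtures and, by Fatou's lemma, by local limits. Theorem~\ref{thmtree} then shows that $\E[\tau^\rho]<\infty$ on~$\m_\infty$ for every $\lambda<1/(4R)$. \qed

\section{Finite maps}\label{secfin}

A first moment bound on the subtree generating function would give a polynomial extinction time, but with an exponent that does not vanish with~$\lambda$. To obtain the correct order, we first control the degrees along all subtrees at once. This is where the thorns are needed.

\subsection{Edges touching a subtree}

For a subtree~$T$, let $\partial T$ be the number of edges outside~$T$ that have at least one end in~$T$.

\begin{lem}\label{lemanimal}
For every $R\ge1$, there exists $D<\infty$ with the following property. In a uniform map of an $R$-tame class with $N$ edges, with probability at least $1-4/N$, every subtree~$T$ satisfies
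\begin{equation}\label{eqanimal}
\partial T\le D\,\big(|T|+\log N\big).
\end{equation}
\end{lem}

\begin{proof}
Set $z\de1/(16R)$ and
$$Y\de\sum_Tz^{|T|}(1+z)^{\partial T}=\sum_T\sum_{j\ge0}\binom{\partial T}{j}z^{|T|+j},$$
where $T$ ranges over all the subtrees of the map. Every choice of $j$ edges among those counted by~$\partial T$ gives at least one thorny tree $(T,H)$. Thus $Y$ is at most the sum of $z^{k+j}$ over all thorny trees, where $(k,j)$ denotes the type.

The type $(0,0)$ contributes the number of vertices, which is at most~$2N$. A thorny tree of any other type is anchored for at least one of the $2N$ choices of the root. The uniform distribution on a class is invariant under uniform rerooting, so Corollary~\ref{corcut} yields
$$\E[Y]\le2N+2N\sum_{p\ge1}\sum_{j=0}^p\binom pj(4Rz)^p=2N+2N\sum_{p\ge1}2^{-p}=4N.$$
By Markov's inequality, $Y\le N^2$ with probability at least $1-4/N$. On this event, every subtree satisfies
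$$\partial T\,\log(1+z)\le|T|\log(16R)+2\log N.$$
Since $\log(16R)>2$, we may take $D\de\log(16R)/\log(1+z)$.
\end{proof}

We convert this bound into a count of subtrees by the classical exploration used to enumerate lattice animals.

\begin{lem}\label{lemexplo}
Let $x$ be a vertex of a finite graph, and let $k$ and $L$ be nonnegative integers. If $k+\partial T\le L$ for every subtree $T\ni x$ with $k$ edges, then $t_k(x)\le\binom Lk$.
\end{lem}

\begin{proof}
Fix an order on the edges. Given such a subtree~$T$, we rebuild it from $\{x\}$ as follows. At each step, we examine the first edge not yet examined that touches the current tree. If it belongs to~$T$, we add it and write~$1$. Otherwise, we write~$0$. The procedure stops after $k+\partial T$ steps, and the current tree is then~$T$. We complete the word with zeros up to length~$L$. The resulting word has exactly $k$ ones, and it determines~$T$.
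\end{proof}

\subsection{Upper bound on the extinction time}

\begin{proof}[Proof of Theorem~\ref{thmfinite}~(i)]
Let $D$ be given by Lemma~\ref{lemanimal}, set $\lambda_0\de\log2/(4(D+1))$, and let $\lambda\le\lambda_0$. We work on a map that satisfies~\eqref{eqanimal}. Lemma~\ref{lemexplo} applies with $L\de\lfloor(D+1)k+D\log N\rfloor$. Since $\binom Lk(4\lambda)^k\le(1+4\lambda)^L\le e^{4\lambda L}$, we have, for every vertex~$x$,
$$t_k(x)\,\lambda^k\le4^{-k}\,e^{4\lambda(D+1)k}\,N^{4D\lambda}\le2^{-k}\,N^{4D\lambda}.$$
By Theorem~\ref{thmtree}, the hypothesis of Lemma~\ref{lemtail} holds with $\chi\de4N^{4D\lambda}$. We take $t\de4\chi\log N$ in that lemma. Conditionally on the map, we find
$$\Pb\big(\tau^V>16\,N^{4D\lambda}\log N\big)\le\frac{N+1}{N^2-1}.$$
This proves the statement with $C\de5D$.
\end{proof}

\subsection{Lower bound on the extinction time}

A bundle of about $3/\lambda$ parallel edges transmits the infection at a rate that is supercritical on~$\Z$. We look for a path made of such bundles, whose length is of order $\lambda\log N$.

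Let $\g$ be a map with a boundary of length~$2$, obtained from a single edge by one insertion followed by $s-1$ insertions at inner edges. It has $s$ inner vertices, and its internal faces have at most $6s$ sides in total. We mark the one that lies on the initial edge. An \textbf{occurrence} of~$\g$ in a map of~$\M_v$ is a family of distinct faces glued to one another as the internal faces of~$\g$ are, together with the half-edge that corresponds to the marked side. This half-edge determines the occurrence, and we identify the two.

\begin{lem}\label{lempattern}
Let $N$ be the number of edges of the maps of~$\M_v$, and let $\g$ depend on~$v$ in such a way that $s\le\log N/(2\log\gamma)$. Then a uniform map of~$\M_v$ contains an occurrence of~$\g$ with probability tending to~$1$ as $v\to\infty$.
\end{lem}

\begin{proof}
Let $X_v$ be the number of occurrences of~$\g$ in a uniform map of~$\M_v$. Removing the faces of an occurrence and gluing the two freed sides is a bijection from the maps of~$\M_v$ whose root is an occurrence onto~$\M_{v-s}$. By rerooting invariance and~\eqref{eqasymp},
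$$\E[X_v]=2N\,\frac{a_{v-s}}{a_v}\sim2N\gamma^{-s}\ge2\sqrt N.$$
In the same way, for the same pattern~$\g$, we have $\E[X_{v-s}]\sim\E[X_v]$.

Now condition on the root being an occurrence. After its removal, we obtain a uniform map of~$\M_{v-s}$. Every occurrence that shares no face with the one at the root survives in this smaller map. An occurrence that does share a face is determined by a side of the shared face together with the corresponding side in~$\g$. There are thus at most $(6s)^2$ occurrences of the latter kind. By rerooting invariance again,
$$\E[X_v^2]=\E[X_v]\ \E\big[X_v\ \big|\ \text{the root is an occurrence}\big]\le\E[X_v]\,\big(36s^2+\E[X_{v-s}]\big).$$
The right-hand side is equivalent to $\E[X_v]^2$, so that $\Pb(X_v>0)\ge\E[X_v]^2/\E[X_v^2]$ tends to~$1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmfinite}~(ii)]
Set $q\de\lceil3/\lambda\rceil\le4/\lambda$ and
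$$\ell\de\Big\lfloor\frac{\log N}{2q\log\gamma}\Big\rfloor\ge\frac{\lambda\log N}{8\log\gamma}-1.$$
Start from a single half-edge~$h_0$ with origin~$w_0$. For $1\le i\le\ell$, perform the insertion at~$h_{i-1}$, call $w_i$ the new vertex, and let $h_i$ be a new half-edge from~$w_i$ to~$w_{i-1}$. Then perform $q-1$ further insertions at each of $h_1,\dots,h_\ell$. The resulting pattern~$\g$ has $s=q\ell$ inner vertices, and any two consecutive vertices of the path $w_1,\dots,w_\ell$ are joined by at least $q$ edges.

By Lemma~\ref{lempattern}, the map contains an occurrence of~$\g$ with probability tending to~$1$. On this event, $\tau^V$ stochastically dominates the extinction time~$\sigma_\ell$ of the contact process of rate~$3$ on a fully infected segment with $\ell$ vertices. As $3>\lambda_c(\Z)$, a theorem of Durrett and Schonmann~\cite{DS} states that $(\log\sigma_\ell)/\ell$ converges in probability to a constant $c_0>0$. The statement follows with $c\de c_0/(16\log\gamma)$.
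\end{proof}

\section{Developments and open questions}\label{secdev}

\subsection{Other random graphs}

Theorem~\ref{thmtree} gives a subcritical phase on any random graph in which the mean number of subtrees at the root grows at most exponentially.

\begin{corol}\label{corindep}
On a countable set, join each pair $\{x,y\}$ independently with probability $p_{xy}$, and suppose that $\sum_yp_{xy}\le d$ for all~$x$. Then, almost surely, every connected component has critical rate at least $1/(ed)$.
\end{corol}

\begin{proof}
There are $(k+1)^{k-1}$ trees on the vertex set $\{0,\dots,k\}$. Summing over one leaf at a time, we see that each of them has on average at most $d^k$ embeddings in the graph that send~$0$ to~$x$. Each subtree with $k$ edges containing~$x$ arises from $k!$ pairs made of such a tree and such an embedding. Hence
$$\E[t_k(x)]\le\frac{(k+1)^{k-1}}{k!}\,d^k\le(ed)^k,$$
and Theorem~\ref{thmtree} applies.
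\end{proof}

This covers long-range percolation with any summable kernel, in any dimension. In dimension one and for rapidly decaying kernels, the subcritical phase was obtained by Can~\cite{Can}. With Mecke's formula in place of independence, the same computation gives $\lambda_c\ge1/(ed)$ on the Poisson random geometric graph of mean degree~$d$. This makes one of the results of~\cite{MS} explicit.

\subsection{Questions on random maps}

We do not expect the constants $1/18$ and $1/(16\sqrt3)$ to be optimal, and our method says nothing about the vicinity of~$\lambda_c$. It would be interesting to know whether the extinction time on finite maps is polynomial for every $\lambda<\lambda_c(\m_\infty)$, and whether $\log\tau^V/\log N$ then converges.

The lower bound of Theorem~\ref{thmfinite} uses multiple edges. On planar maps without multiple edges, comparison with a star suggests an exponent of order~$\lambda^2$ instead of~$\lambda$. Our chain on subtrees does not see this difference.

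Finally, one may consider maps whose vertex degrees have a polynomial tail, such as the duals of certain Boltzmann maps. A vertex of degree~$d$ spreads the infection to a distance of order~$d$. When balls of radius~$r$ have volume of order~$r^4$, this suggests that a subcritical phase exists if the degrees have a finite moment of order larger than~$4$, and does not exist if their tail is a power law with exponent smaller than~$4$. We leave this open. The mean number of subtrees grows faster than exponentially in that setting, so Theorem~\ref{thmtree} would have to be combined with an almost sure count.

\end{document}
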